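\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title[Normal vectors with small discrepancy]{Normal vectors with small
discrepancy for all ergodic toral endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For each integer $b\ge 2$, the constructions of Levin and of Becher and
  Carton give an orbit of the map $x\mapsto bx \bmod 1$ with discrepancy
  $O((\log N)^2/N)$.  We extend this bound to every endomorphism of a torus
  that has a uniformly distributed orbit.  If a nonsingular $d\times d$
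  integer matrix has no root of unity as an eigenvalue, then one of its
  orbits has discrepancy $O((\log N)^{d+1}/N)$, and every projection of that
  orbit on $s$ coordinates has discrepancy $O((\log N)^{s+1}/N)$.  This lowers
  the exponents of Levin and Volinsky and removes their hypothesis of
  hyperbolicity.  It also gives the bound $O((\log N)^2/N)$ for a geometric
  progression whose ratio is any given Pisot or Salem number.
\end{abstract}
\bigskip

\section{Introduction and statement of results}

Let $\T^d=\R^d/\Z^d$, and call a product of $d$ arcs a box.  The distribution
of a sequence $(y_t)_{t\ge0}$ in $\T^d$ is measured by its discrepancy
\begin{displaymath}
  D_N((y_t)_{t\ge0})=\sup_{\text{boxes } R}
  \left|\frac1N\#\{t : 0\le t<N,\ y_t\in R\}-\operatorname{vol}(R)\right|.
\end{displaymath}
No sequence has $ND_N=o(\log N)$ when $d=1$, by Schmidt's
theorem~\cite{Schmidt}, and none has $ND_N=o((\log N)^{d/2})$ in
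dimension~$d$, by Roth's theorem~\cite{Roth}.

Korobov~\cite{Korobov} asked how small the discrepancy of $(b^tx)_{t\ge0}$ can
be for an integer $b\ge2$.  Levin~\cite{Levin} found an $x$ for which it is
$O((\log N)^2/N)$.  Becher and Carton~\cite[Theorem~1]{BC} obtained the same
bound for all numbers whose expansion is a concatenation of nested perfect
necklaces of orders $1,2,4,\ldots$.  Hofer and Larcher enlarged this class of
numbers, and showed that the bound is exact for Levin's number in prime
bases~\cite{HL1,HL2}.

The question makes sense with the base replaced by a $d\times d$ integer
matrix~$A$.  A vector $x$ is \emph{normal} for $A$ if $(A^tx)_{t\ge0}$ is
uniformly distributed in~$\T^d$.  We call $A$ \emph{ergodic} if none of its
eigenvalues is zero or a root of unity.  In that case almost every vector is
normal.  In the opposite case there is no normal vector, because some nonzero
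integer row $h$ satisfies $hA=0$ or $hA^k=h$ with $k\ge1$, so that $hA^tx$
takes finitely many values.

Levin and Volinsky constructed normal vectors with discrepancy
$O((\log N)^C/N)$, first for expanding matrices~\cite{LV1} and then for
hyperbolic matrices, those with no eigenvalue of modulus one~\cite{LV2}.  To
our knowledge the exponents reached are $C=2d+3$ and $C=d+5$.  For the
remaining ergodic matrices we know of no earlier bound essentially better than
$N^{-1/2}$.

Our first result covers all ergodic matrices with $C=d+1$.  We write $V$ for
the \emph{unstable subspace} of $A$, the real invariant subspace that
corresponds to the eigenvalues of modulus greater than one, and $y_J$ for the
projection of $y$ on a set $J$ of coordinates.

\begin{theorem}\label{thm:1}
  Let $A$ be an ergodic $d\times d$ integer matrix.  There is $x\in\R^d$ such
  that, for every nonempty $J\subseteq\{1,\ldots,d\}$,
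  \begin{displaymath}
    D_N\bigl(((A^tx)_J)_{t\ge0}\bigr)
    =O\left(\frac{(\log N)^{|J|+1}}{N}\right).
  \end{displaymath}
  For any given $x_0\in\R^d$, such an $x$ can be found in $x_0+V$, arbitrarily
  close to~$x_0$.
\end{theorem}

The case $A=(b)$ is the bound of Levin and of Becher and Carton.  Our second
result gives that same bound for some bases that are not integers.  Recall
that the Pisot and Salem numbers are the real algebraic integers greater than
one whose other conjugates lie in the closed unit disc.

\begin{theorem}\label{thm:2}
  Let $\beta$ be a Pisot or Salem number of degree $d$.  There is a real
  number $x$ such that $(\beta^tx)_{t\ge0}$ has discrepancy
  $O((\log N)^2/N)$ and, for each $s\le d$, the sequence
  $(\beta^tx,\ldots,\beta^{t+s-1}x)_{t\ge0}$ has discrepancy
  $O((\log N)^{s+1}/N)$.
\end{theorem}

To deduce it, take for $A$ the companion matrix of the minimal polynomial
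of~$\beta$.  It is ergodic, and $V$ is the line spanned by the eigenvector
$(1,\beta,\ldots,\beta^{d-1})$.  Then apply Theorem~\ref{thm:1} with $x_0=0$.

The hypothesis of Theorem~\ref{thm:1} cannot be weakened, but we do not claim
that its exponent is optimal.  In particular, we do not lower the exponent $2$
for integer bases, and we leave open whether Schmidt's order can be attained
there.  Also, unlike the constructions cited above, ours is not explicit.

The proof does not use necklaces.  We join many random pieces of orbit, each
of length $O(\log N)$, and we fix their randomness in $O(\log N)$ rounds, each
time with the vector balancing theorem of Kulkarni, Reis and
Rothvoss~\cite{KRR}.  Passing from signs to well distributed points by
repeated halving goes back to Beck~\cite{Beck}.  Treating one coordinate, here
time, with a theorem on signed partial sums such as
Banaszczyk's~\cite{Banaszczyk} is an idea of Nikolov~\cite{Nikolov}; see
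also~\cite{ABN}.  Martingales along the unstable subspace~\cite{LeBorgne} and
the joining of pieces of orbit~\cite{Marcus} are classical tools for toral
maps.

Two further ingredients give the exponent $d+1$.  Lemma~\ref{lem:mean} shows
that a bounded change of density along $V$ hardly moves the mean of an orbit
sum.  Proposition~\ref{pro:centred} allows us to forbid clusters of points
near the joints, and restores the missing mass elsewhere in the orbit.
Theorem~\ref{thm:1} is derived from Proposition~\ref{pro:finite} at the end of
the note.

\section{The unstable subspace}

The ergodic matrix $A$ is fixed from now on, and the constants implied by $O$
and $\ll$ depend only on it.  Points are columns and frequencies are rows.  We
write $e(a)=\exp(2\pi ia)$, and $|\cdot|$ denotes the Euclidean norm or, on
$\T^d$, the distance to~$0$.

Let $W$ be the invariant complement of $V$.  There is $\lambda>1$ such that,
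for $k\ge0$, the norm of $A^{-k}$ on $V$ is $O(\lambda^{-k})$ and the norm of
$A^k$ on $W$ is $O((1+k)^{d-1})$.  For a real row $u$ put
\begin{displaymath}
  \|u\|=\max\{|u\xi| : \xi\in V,\ |\xi|\le1\}.
\end{displaymath}
Since $u\xi=(uA^k)(A^{-k}\xi)$, we have
\begin{equation}\label{eq:growth}
  \|uA^k\|\gg\lambda^k\|u\|\qquad(k\ge0).
\end{equation}
The first lemma is a form of a lemma of Katznelson~\cite{Katznelson}.  It
shows in particular that $V\ne\{0\}$.

\begin{lemma}\label{lem:dioph}
  There is $\kappa>0$ such that $\|h\|\gg|h|^{-\kappa}$ for every nonzero
  integer row~$h$.
\end{lemma}
\begin{proof}
  The rational rows that vanish on $V$ form a rational space invariant
  under~$A$.  The characteristic polynomial of $A$ on this space is a monic
  integer polynomial whose roots are nonzero and have modulus at most one.  By
  Kronecker's theorem they would be roots of unity, so the space is trivial.

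  Now $V$ is the kernel of a matrix with real algebraic entries, so it has a
  basis of algebraic vectors.  One of these vectors, say $\xi$, satisfies
  $h\xi\ne0$, and Liouville's inequality gives $|h\xi|\gg|h|^{-\kappa}$.
\end{proof}

A sequence $y_0,\ldots,y_{T-1}$ in $\T^d$ is a \emph{$\delta$-pseudo-orbit} if
$|y_t-Ay_{t-1}|\le\delta$ for $0<t<T$.

\begin{lemma}\label{lem:shadow}
  For each $\delta$-pseudo-orbit $y_0,\ldots,y_{T-1}$ there is $\xi\in V$ such
  that $|\xi|\ll\delta$ and $|A^t(y_0+\xi)-y_t|\ll\delta T^d$ for $0\le t<T$.
\end{lemma}
\begin{proof}
  Write $y_s-Ay_{s-1}=r_s+r'_s$ modulo $\Z^d$, where $r_s\in V$ and
  $r'_s\in W$ have norm $O(\delta)$.  For $\xi=\sum_sA^{-s}r_s$ we get
  \begin{displaymath}
    A^t(y_0+\xi)-y_t=\sum_{s>t}A^{t-s}r_s-\sum_{s\le t}A^{t-s}r'_s .
  \end{displaymath}
  The first sum is $O(\delta)$ and the second is $O(\delta T^d)$.
\end{proof}

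\section{Orbit sums have stable means}

Let $n$ be a large integer and $H=4^n$.  Let $\mathcal H$ be the set of
nonzero integer rows $h$ with $|h|_\infty<H$, and define
\begin{displaymath}
  \omega(h)=\prod_{i:\,h_i\ne0}\frac1{n|h_i|},\qquad
  v(y)=\Bigl(\sqrt{\omega(h)}\,e(hy)\Bigr)_{h\in\mathcal H}\quad(y\in\T^d).
\end{displaymath}
We regard $\mathbb C^{\mathcal H}$ as a real Euclidean space.  The weights
$\omega(h)$ have sum $O(1)$, hence
\begin{equation}\label{eq:lip}
  |v(y)|\ll1,\qquad |v(y)-v(y')|\ll H|y-y'|.
\end{equation}
An \emph{orbit sum} is a map $F\colon V\to\mathbb C^{\mathcal H}$ with
coordinates
\begin{displaymath}
  F(\xi)_h=\sqrt{\omega(h)}\sum_{t\in I}a_{t,h}\,e(hA^t\xi),
\end{displaymath}
where $|a_{t,h}|\le1$ and $I$ is a set of integers of absolute value $O(n)$.
If $F$ is an orbit sum, so is $\xi\mapsto F(a+A^{-j}\xi)$ for $a\in V$ and
$0\le j\ll n$.

\begin{lemma}\label{lem:mean}
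  Let $F$ be an orbit sum.  Let $g\in L^2(V)$ be a real function of integral
  zero, supported on vectors of norm $O(1)$.  Then
  $\left|\int_V gF\right|\ll\|g\|_{L^2}$.
\end{lemma}
\begin{proof}
  Assume $\|g\|_{L^2}=1$ and put $\Phi(u)=\int_Vg(\xi)e(u\xi)\,d\xi$.  As $g$
  has integral zero, $|\Phi(u)|\ll\|u\|$.  Call a family of rows
  \emph{separated} if any two of its members are at distance at least $1$ for
  $\|\cdot\|$.  The Plancherel--P\'olya inequality~\cite{PP} states that the
  sum of $|\Phi(u)|^2$ over a separated family is $O(1)$.

  Partition $\mathcal H$ into dyadic cells $R$ indexed by
  $(\ell_1,\ldots,\ell_d)$, where $\ell_i=0$ means $h_i=0$ and $\ell_i\ge1$
  means $2^{\ell_i-1}\le|h_i|<2^{\ell_i}$.  Then
  $|R|=2^{\ell_1+\cdots+\ell_d}$.  On $R$ the weight $\omega$ is constant up
  to a bounded factor, and its sum $\omega(R)$ is $O(1/n)$.  By Minkowski's
  inequality,
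  \begin{equation}\label{eq:mink}
    \left|\int_VgF\right|^2\ll
    \sum_R\omega(R)\Bigl(\sum_{t\in I}\phi_t\Bigr)^2,
    \quad\text{where}\quad
    \phi_t^2=\frac1{|R|}\sum_{h\in R}|\Phi(hA^t)|^2 .
  \end{equation}

  Fix $R$, let $\ell=\max_i\ell_i$, and let $w_i(t)$ be the value of
  $\|\cdot\|$ on the $i$th row of~$A^t$.  When only $h_i$ varies, the rows
  $hA^t$ split into $\lceil1/w_i(t)\rceil$ separated families.  Thus
  \begin{equation}\label{eq:line}
    \phi_t^2\ll2^{-\ell_i}\bigl(1+1/w_i(t)\bigr)\qquad\text{if }\ell_i\ge1.
  \end{equation}
  We distinguish three ranges of $t$.

  Suppose $t\le0$, so that $w_i(t)\ll1$.  Let $u_t$ be the maximum of
  $2^{\ell_i}w_i(t)$ over the $i$ with $\ell_i\ge1$.  The bound on $\Phi$ and
  \eqref{eq:line} give $\phi_t\ll\min(u_t,u_t^{-1/2})$.  By~\eqref{eq:growth},
  $u_{t+k}\gg\lambda^ku_t$.  Hence $\sum_{t\le0}\phi_t\ll1$.

  Suppose $0<t\le C\ell$, where $C$ is a large constant integer.  Now
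  $w_i(t)\gg1$, and \eqref{eq:line} gives $\phi_t\ll2^{-\ell/2}$.  These terms
  also have sum $O(1)$.

  Suppose finally $t>C\ell$, and restrict $t$ to one residue class
  modulo~$C\ell$.  We claim that the rows $hA^t$ with $h\in R$ form a
  separated family.  Two of them with the same $t$ differ by $(h-h')A^t$, and
  Lemma~\ref{lem:dioph} gives
  $\|(h-h')A^t\|\gg\lambda^{C\ell}2^{-\kappa\ell}$.  For $t'\ge t+C\ell$ and
  $C$ large enough,
  \begin{displaymath}
    \|h'A^{t'}-hA^t\|\gg\|h'A^{t'-t}\|-\|h\|
    \gg\lambda^{C\ell}2^{-\kappa\ell}.
  \end{displaymath}
  This proves the claim for a suitable $C$.  It follows that
  $\sum_{t>C\ell}\phi_t^2\ll\ell/|R|$.  By the Cauchy--Schwarz inequality, the
  terms of $I$ in this range have sum $O((n\ell/|R|)^{1/2})$.

  Therefore \eqref{eq:mink} is
  $\ll\sum_R\omega(R)+\sum_R\ell/|R|\ll1$.
\end{proof}

We now define a substitute for a random expansion in base $b$.  Let
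$\xi_0,\xi_1,\ldots$ be independent and uniform in the unit ball of $V$.  We
call them the \emph{digits} of
\begin{displaymath}
  \zeta=\sum_{j\ge0}A^{-j}\xi_j .
\end{displaymath}
This random vector is bounded.  Because of the term $\xi_0$, it has a bounded
density $\psi$ and it satisfies
\begin{equation}\label{eq:decay}
  |\E\,e(u\zeta)|\ll1/\|u\|.
\end{equation}
Given the first $j$ digits, $\zeta=a+A^{-j}\zeta^{(j)}$, where $a$ is known
and $\zeta^{(j)}$ has density~$\psi$.

\begin{lemma}\label{lem:digits}
  Let $F$ be an orbit sum.
  \begin{enumerate}[(i)]
  \item If two random vectors $\zeta',\zeta''$ in $V$ have norm $O(1)$ and
    density $O(1)$, then $|\E F(\zeta')-\E F(\zeta'')|\ll1$.
  \item Multiply the law of the digits by a density that is a function of
    $\zeta$ with values in $[1/4,4]$.  Then
    $M_j=\E[F(\zeta)\mid\xi_0,\ldots,\xi_{j-1}]$ satisfies
    $|M_{j+1}-M_j|\ll1$ for $0\le j\ll n$.
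  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), apply Lemma~\ref{lem:mean} to the difference of the two densities.
  For (ii), note that $\zeta^{(j)}$ has density at most $16\psi$ given the
  first $j$ digits.  Given one more digit,
  $\zeta^{(j)}=\xi_j+A^{-1}\zeta^{(j+1)}$ still has density $O(1)$.  Apply (i)
  to the orbit sum $\xi\mapsto F(a+A^{-j}\xi)$.
\end{proof}

\begin{lemma}\label{lem:conc}
  If $K$ is a large enough constant, then every orbit sum $F$ satisfies
  \begin{displaymath}
    \Prob\bigl(|F(\zeta)-\E F(\zeta)|>K\sqrt n\bigr)\le n^{-1/2}.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $\theta$ be a vector and $f=\langle\theta,F-\E F(\zeta)\rangle$.
  Lemma~\ref{lem:mean} with $g=f\psi$ gives
  \begin{displaymath}
    \E f(\zeta)^2=\Bigl\langle\theta,\int_VgF\Bigr\rangle
    \ll|\theta|\,\bigl(\E f(\zeta)^2\bigr)^{1/2}.
  \end{displaymath}
  So $\langle\theta,F(\zeta)\rangle$ has variance $O(|\theta|^2)$.  The same
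  holds conditionally on the first $j\ll n$ digits.

  Consider the martingale $M_j$ for the original law of the digits.  After
  $O(n)$ digits, the remaining ones change $F(\zeta)$ by at most $1$, and we
  reveal them in one last step.  This martingale has $O(n)$ increments of norm
  $O(1)$.  Cut it into $O(\sqrt n)$ stretches of $O(\sqrt n)$ steps, and let
  $T_k$ be its change over the $k$th stretch.  Write $\E_k$ for the
  expectation given the digits before that stretch.  Expanding the powers one
  increment at a time gives $\E_k|T_k|^2\ll\sqrt n$ and $\E_k|T_k|^4\ll n$.
  The variance bound and Jensen's inequality give
  $\E_k\langle\theta,T_k\rangle^2\ll|\theta|^2$.  We have
  \begin{displaymath}
    |F(\zeta)-\E F(\zeta)|^2=\sum_k\E_k|T_k|^2+\sum_kU_k ,
  \end{displaymath}
  where $U_k=|T_k|^2-\E_k|T_k|^2+2\langle T_1+\cdots+T_{k-1},T_k\rangle$.  The
  first sum is $O(n)$.  The $U_k$ are martingale differences with
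  $\E U_k^2\ll n$, so the second sum has mean zero and variance $O(n^{3/2})$.
  Chebyshev's inequality finishes the proof.
\end{proof}

\section{Links and blocks}

Put $\delta=H^{-d-2}$ and $Q=\delta^{-d-2}$.  A \emph{noise} is a random point
$\eta$ of $\T^d$ whose density is a product of Fej\'er kernels of order $Q$.
Its Fourier coefficients vanish unless $|k|_\infty<Q$.  We call it
\emph{small} if $|\eta|\le\delta$.  This fails with probability
$O(1/(Q\delta))=O(\delta^{d+1})$.

By \eqref{eq:growth} and Lemma~\ref{lem:dioph} there are integers
$0<G_0<G\ll n$ such that $|A^{-j}\zeta|\le\delta$ always holds for
$j\ge G_0$, and
\begin{equation}\label{eq:G}
  \|kA^t\|\ge Q^{d+1}
  \qquad(k\in\Z^d,\ 0<|k|_\infty<Q,\ t\ge G-G_0).
\end{equation}

A \emph{link} is a quadruple $\Lambda=(w,\eta,\zeta,\eta')$ of independent
variables, where $w$ is uniform in $\T^d$, $\eta$ and $\eta'$ are noises, and
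$\zeta$ is as above.  We set
\begin{displaymath}
  z=w+\eta+A^{-G_0}\zeta,\qquad w'=A^Gz+\eta',\qquad
  S=\sum_{t=0}^{G-1}v(A^tz).
\end{displaymath}
The \emph{points} of the link are $z,Az,\ldots,A^{G-1}z$.  It \emph{starts}
at $w$, it \emph{ends} at $w'$, and its \emph{head} is $\sigma=(w,\eta)$.  For
a fixed head, $S$ is an orbit sum in $\zeta$, and we put
$c(\sigma)=\E[S\mid\sigma]$.

\begin{lemma}\label{lem:link}
  Links have the following properties.
  \begin{enumerate}[(i)]
  \item The points $w$ and $w'$ are independent and uniform.
  \item Given any head, $w'$ has density $1+O(1/Q)$.
  \item $\E S=0$ and $\E|S|^2\ll n$.
  \item Any two points of $\T^d$ are joined in $G$ steps by an
    $O(\delta)$-pseudo-orbit.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The coefficient $\E\,e(kw+k'w')$ vanishes unless $k=-k'A^G$,
  $|k'|_\infty<Q$ and $|k'A^G|_\infty<Q$.  By~\eqref{eq:G} this forces
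  $k=k'=0$, which proves~(i).

  Given the head, $w'$ has $O(Q^d)$ nonzero Fourier coefficients.  Apart from
  the constant one they are $O(Q^{-d-1})$, by \eqref{eq:decay}
  and~\eqref{eq:G}.  This proves (ii).

  Part (iii) holds because $z$ is uniform and, for each $h\in\mathcal H$, the
  rows $hA^t$ are nonzero and distinct.

  For (iv), let $p,q\in\T^d$ and take the head $(p,0)$.  By (ii), the event
  $|w'-q|\le\delta$ has probability $\gg\delta^d$, so it can occur with
  $\eta'$ small.  Then $p,Az,\ldots,A^{G-1}z,q$ is the required sequence.
\end{proof}

A \emph{chain} is a sequence of links $\Lambda_0,\Lambda_1,\ldots$, each
starting where the previous one ends, in which the first starting point and
all the variables $\eta_k,\zeta_k,\eta'_k$ are independent.  We write
$w_k,\sigma_k,S_k$ for the start, the head and the sum of $\Lambda_k$.  By
Lemma~\ref{lem:link}(i) the chain is stationary and the $w_k$ are
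independent.  Given all the $w_k$, the links are independent, and the law of
$\Lambda_k$ depends only on $w_k$ and $w_{k+1}$.  Consequently, \emph{groups
of consecutive links are independent if any two of them are separated by at
least one link}.

The norm of $S$ can have order $n$, for example near a fixed point of $A$.
We must exclude such values wherever a whole link is chosen at once.  Fix a
large constant~$K$.
\begin{itemize}
\item A link is \emph{light} if both its noises are small and
  $|S|\le K\sqrt n$.
\item A pair $(p,q)$ is \emph{good} if a link conditioned to start at $p$ and
  end at $q$ is light with probability at least $9/10$.
\item A point $q$ is \emph{good} if the set of $p$ such that $(p,q)$ is good
  has measure at least $19/20$.
\item A head $\sigma=(w,\eta)$ is \emph{good} if $w$ is good, $\eta$ is small
  and $|c(\sigma)|\le K\sqrt n$.
\item A link is \emph{admissible for $q$} if $(w',q)$ is good, $\eta'$ is
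  small and $|S-c(\sigma)|\le K\sqrt n$.
\end{itemize}
By Lemma~\ref{lem:link}(i), (iii) and repeated use of Markov's inequality, a
head is good with probability $1-O(K^{-2}+\delta)$, which we may assume to be
at least $9/10$.  By Lemmas~\ref{lem:link}(ii) and~\ref{lem:conc}, if $q$ is
good, then a link with \emph{any} given head is admissible for $q$ with
probability at least $9/10$.

Define the following weights on a chain:
\begin{align*}
  \alpha_k&=\frac{\mathbf 1[\sigma_k\text{ is good}]}
                 {\Prob(\sigma_k\text{ is good})},\\
  \rho_k&=\frac{\mathbf 1[\Lambda_k\text{ is admissible for }w_{k+2}]}
    {\Prob(\Lambda_k\text{ is admissible for }w_{k+2}\mid\sigma_k,w_{k+2})}\\
  &\qquad\times\frac{\mathbf 1[\Lambda_{k+1}\text{ is light}]}
    {\Prob(\Lambda_{k+1}\text{ is light}\mid w_{k+1},w_{k+2})}
  \times\alpha_{k+2},
\end{align*}
with $\rho_k=0$ if one of its three indicators vanishes.  The weight $\rho_k$
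is a function of $\Lambda_k,\Lambda_{k+1},\Lambda_{k+2}$, and
$0\le\rho_k\le(10/9)^3<3/2$.  Integrate first over $\Lambda_{k+1}$ with the
other links fixed, and then over $(\zeta_k,\eta'_k)$.  This gives
\begin{equation}\label{eq:rho}
  \E[\rho_k\mid\Lambda_{k+2},\Lambda_{k+3},\ldots]=\alpha_{k+2},
  \qquad\text{and so}\qquad\E\rho_k=1.
\end{equation}

Let $\Prob^*$ be the law of $\Lambda_0,\ldots,\Lambda_{10}$ multiplied by
\begin{displaymath}
  \alpha_0\,(2-\rho_3)\,\rho_8 .
\end{displaymath}
The three factors are nonnegative, independent and of mean one, so $\Prob^*$
is a probability.  A \emph{block} is the list of the $10G$ points of
$\Lambda_0,\ldots,\Lambda_9$ under $\Prob^*$.  Its sum is
$B=S_0+\cdots+S_9$.  Under $\Prob^*$ the heads $\sigma_0$ and $\sigma_{10}$
are independent, and each has the law of a head conditioned to be good.  The
head $\sigma_{10}$ will serve as the first head of the next block.

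The factors $\alpha_0$ and $\rho_8$ bias the two ends of a block.  The next
proposition shows that the middle factor cancels this bias exactly.

\begin{proposition}\label{pro:centred}
  We have $\E^*B=0$.  Moreover,
  $\E^*[B\mid\sigma_0,\sigma_{10}]=m(\sigma_0)+m'(\sigma_{10})$ for two
  functions $m$ and $m'$ of mean zero.
\end{proposition}
\begin{proof}
  Independence of separated groups, stationarity, \eqref{eq:rho} and
  $\E S_k=0$ give
  \begin{align*}
    \E^*(S_0+S_1)&=\E[\alpha_0(S_0+S_1)]=\E[\rho_3(S_5+S_6)],\\
    \E^*(S_2+\cdots+S_6)&=\E[(2-\rho_3)(S_2+\cdots+S_6)]
      =-\E[\rho_3(S_2+\cdots+S_6)],\\
    \E^*(S_7+S_8+S_9)&=\E[\rho_8(S_7+S_8+S_9)]=\E[\rho_3(S_2+S_3+S_4)].
  \end{align*}
  The three lines add up to zero.  Under $\Prob^*$, the group
  $\Lambda_0,\ldots,\Lambda_6$ is independent of $\sigma_{10}$, and the group
  $\Lambda_7,\ldots,\Lambda_{10}$ is independent of $\sigma_0$.  This gives
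  the two functions, which can be centred because $\E^*B=0$.
\end{proof}

Given $\sigma_0$ and $\sigma_{10}$, we reveal a block in the following order:
\begin{enumerate}[(a)]
\item in one step, $\eta_1,\ldots,\eta_8$, $\eta'_0,\ldots,\eta'_7$ and
  $\zeta_1,\ldots,\zeta_7$;
\item in $8G$ steps, the first $8G$ digits of $\zeta_0$;
\item in one step, the other digits of $\zeta_0$;
\item in one step, $\zeta_8$ and $\eta'_8$;
\item in one step, the link $\Lambda_9$.
\end{enumerate}
The variables in (a)--(c) determine $\Lambda_0,\ldots,\Lambda_7$ and
$\sigma_8$.  Their law is the original product law multiplied by
$2-\rho_3\in[1/2,2]$.  In (d), the original law is conditioned on $\Lambda_8$
being admissible for $w_{10}$.  In (e), the law of a link from $w_9$ to
$w_{10}$ is conditioned on its being light.

\begin{proposition}\label{pro:steps}
  The functions $m$ and $m'$ have norm $O(\sqrt n)$.  The conditional mean of
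  $B$ changes by $O(1)$ at each step of {\rm(a), (b), (c)}, and by
  $O(\sqrt n)$ at steps {\rm(d)} and~{\rm(e)}.
\end{proposition}
\begin{proof}
  Put $q=w_{10}$.  For a good pair $(p,q)$, let $\mu(p)$ be the conditional
  mean of $S$ for a light link from $p$ to $q$.  Let $\nu$ be the average of
  $\mu(p)$ over these $p$.  Both have norm at most $K\sqrt n$.  The bounds for
  (d) and (e) follow from $|S_8-c(\sigma_8)|\le K\sqrt n$ and
  $|S_9|\le K\sqrt n$.

  Condition on (a)--(c).  Then $\zeta_8$ has density at most $10\psi/9$, so
  the mean of $S_8$ is $c(\sigma_8)+O(1)$ by Lemma~\ref{lem:digits}(i).  By
  Lemmas~\ref{lem:conc} and~\ref{lem:link}(ii), the law of $w_9$ is within
  $O(n^{-1/2})$, in total variation, of the uniform law on
  $\{p:(p,q)\text{ is good}\}$.  So the mean of $S_9$ is $\nu+O(1)$.  The
  conditional mean of $B$ is therefore
  \begin{displaymath}
    F+\nu+O(1),\qquad\text{where}\quad F=S_0+\cdots+S_7+c(\sigma_8).
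  \end{displaymath}
  It remains to follow the conditional mean of $F$ through (a)--(c).

  Fix the variables in (a), and number the points of the block from $0$.  For
  $t<9G$, point number $t$ is a constant plus $A^{t-G_0}\zeta_0$, with the
  additional term $A^{t-8G-G_0}\zeta_8$ when $t\ge8G$.  In $c(\sigma_8)$ the
  variable $\zeta_8$ is averaged out, which produces coefficients of modulus
  at most one.  Hence $F$ is an orbit sum in $\zeta_0$.  The conditional
  density of $\zeta_0$ with respect to its original law lies in $[1/4,4]$.
  Lemma~\ref{lem:digits}(ii) gives the bound for~(b).

  Under the original law of $\zeta_0$, the terms with $t\ge G$ contribute
  $O(n/Q)$ to the mean of $F$, by \eqref{eq:decay} and~\eqref{eq:G}.  By
  Lemma~\ref{lem:digits}(i), the conditional mean of $F$ after (a) is thus
  $c(\sigma_0)+O(1)$, whatever the outcome of (a).  This proves the bound
  for~(a).  It also shows that
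  $m(\sigma_0)+m'(\sigma_{10})=c(\sigma_0)+\nu+O(1)$ has norm $O(\sqrt n)$.
  Averaging over either head gives the bounds on $m$ and~$m'$.

  Finally, two values of $\zeta_0$ with the same first $8G$ digits differ by
  $A^{-8G}a$, where $a\in V$ and $|a|\ll1$.  The corresponding points with
  $t<8G$ differ by $O(\delta)$, which changes $S_0+\cdots+S_7$ by
  $O(nH\delta)$, by~\eqref{eq:lip}.  The effect on $c(\sigma_8)$ is that of
  replacing $\zeta_8$ by $\zeta_8+a$, and it is $O(1)$ by
  Lemma~\ref{lem:digits}(i).  This proves the bound for~(c).
\end{proof}

\section{Blocks can be chosen with small discrepancy}

Say that a random vector $Z$ is \emph{$r$-subgaussian} if
$\E\exp\langle\theta,Z\rangle\le\exp(r^2|\theta|^2)$ for every~$\theta$.  If
each $Z_j$ is $r_j$-subgaussian conditionally on the preceding ones, then
$\sum_jZ_j$ is $(\sum_jr_j^2)^{1/2}$-subgaussian.

We use the main theorem of~\cite{KRR} in the following form.  \emph{There is
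an absolute constant $C$ such that, for every finite sequence
$x_1,x_2,\ldots$ of vectors of Euclidean norm at most one, there are random
signs $\varepsilon_1,\varepsilon_2,\ldots$ for which every partial sum
$\sum_{i\le k}\varepsilon_ix_i$ is $C$-subgaussian.}  It is stated there with
the $\psi_2$-norm.  Multiplying all signs by one independent fair sign makes
the sums symmetric and gives the form above.  The next lemma extends it from
signs to arbitrary choices.

\begin{lemma}\label{lem:select}
  Let $X_1,\ldots,X_M$ be random vectors of mean zero and norm at most~$r$,
  each defined on its own probability space.  There is a joint random choice
  of one outcome in each space for which every sum $X_1+\cdots+X_k$ is
  $O(r)$-subgaussian.
\end{lemma}
\begin{proof}
  For each $i$ draw a list of $2^a\ge M$ outcomes, all draws being
  independent.  By Hoeffding's lemma, the partial sums of the averages of the
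  lists are $r$-subgaussian.

  Suppose that each list has $2^j$ entries, with $j\ge1$.  Group them into
  pairs with values $(x,x')$, and order all the pairs by increasing $i$.
  Apply the theorem to the differences $x-x'$.  Keep the first entry of a pair
  if its sign $\varepsilon$ is positive, and the second otherwise.  The
  average of a list changes by $2^{-j}\sum\varepsilon(x-x')$, where the sum is
  over its pairs.  So each partial sum of averages changes by a conditionally
  $O(2^{-j}r)$-subgaussian vector.  Repeat until each list has one entry.
\end{proof}

Each chosen outcome is one of finitely many samples.  Hence events of
probability zero are almost surely avoided, also when the lemma is applied
repeatedly to conditional laws.

\begin{proposition}\label{pro:finite}
  For each large $n$ there is an $O(\delta)$-pseudo-orbit $(y_t)$ of length
  $T=10G\,2^n$ with the following property.  If $|y'_t-y_t|\le1/H$ for
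  $0\le t<T$, then
  \begin{displaymath}
    ND_N\bigl(((y'_t)_J)_t\bigr)\ll n^{|J|+1}
  \end{displaymath}
  for all $N\le T$ and all nonempty $J\subseteq\{1,\ldots,d\}$.
\end{proposition}
\begin{proof}
  We construct $2^n$ blocks simultaneously.  First choose good heads
  $\sigma^{(1)},\ldots,\sigma^{(2^n+1)}$ by applying Lemma~\ref{lem:select} to
  copies of $m+m'$.  Block $i$ has the heads $\sigma_0=\sigma^{(i)}$ and
  $\sigma_{10}=\sigma^{(i+1)}$.  By Propositions~\ref{pro:centred}
  and~\ref{pro:steps}, the conditional means of the first $k$ blocks add up to
  $\sum_{i\le k}(m+m')(\sigma^{(i)})+O(\sqrt n)$.

  Next go through the steps (a)--(e).  At each step apply
  Lemma~\ref{lem:select} to all the blocks, with $X_i$ the change in the
  conditional mean of the sum of block $i$.  In step (a) we condition on all
  the revealed noises being small, and recentre $X_i$.  The excluded event has
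  probability $O(\delta)$, so the total cost is $O(2^n\delta)$.  The other
  noises are small by the definitions of good, admissible and light.  Hence
  the concatenation $(y_t)$ of the blocks is a $3\delta$-pseudo-orbit.

  By Proposition~\ref{pro:steps}, we have used Lemma~\ref{lem:select} three
  times with $r\ll\sqrt n$ and $O(n)$ times with $r\ll1$.  Therefore, for each
  multiple $N\le T$ of $10G$,
  \begin{equation}\label{eq:sub}
    \sum_{t<N}v(y_t)=Z_N+O(\sqrt n),
    \qquad\text{where $Z_N$ is $O(\sqrt n)$-subgaussian.}
  \end{equation}

  We now pass to boxes.  The indicator of an arc of length $a$ is majorized by
  Selberg's trigonometric polynomial of degree $H-1$.  Its constant
  coefficient is $a+1/H$, and its $h$th coefficient has modulus at most
  $1/H+1/(\pi|h|)$; see~\cite[Chapter~1]{Montgomery}.  Let $R$ be a box in the
  coordinates $J$ with endpoints in $H^{-1}\Z$, and let $f$ be the product of
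  the majorants of its sides.  Then $f\ge\mathbf 1_R$ and
  \begin{displaymath}
    \sum_{t<N}f(y_t)=N\bigl(\operatorname{vol}(R)+O(1/H)\bigr)
      +\Bigl\langle\theta,\sum_{t<N}v(y_t)\Bigr\rangle ,
  \end{displaymath}
  where
  \begin{displaymath}
    |\theta|^2=\sum_{h\in\mathcal H}\frac{|\widehat f(h)|^2}{\omega(h)}
    \ll\Bigl(1+\sum_{j=1}^{H-1}\frac nj\Bigr)^{|J|}\ll n^{2|J|}.
  \end{displaymath}
  There are $\exp(O(n))$ triples $(N,J,R)$.  By \eqref{eq:sub}, Chernoff's
  bound and a union bound, some outcome satisfies
  $\langle\theta,Z_N\rangle\ll n^{|J|+1}$ for all of them.  Fix such an
  outcome.  As $T\le H$,
  \begin{displaymath}
    \#\{t<N:(y_t)_J\in R\}\le N\operatorname{vol}(R)+O(n^{|J|+1}).
  \end{displaymath}

  An incomplete block has $O(n)$ points, so this holds for every $N\le T$.
  Enlarging each side by $O(1/H)$ gives the same upper bound for every box and
  for the points $y'_t$.  The lower bound follows because the complement of a
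  box is a disjoint union of at most $2^d$ boxes.
\end{proof}

We can now join these pseudo-orbits into one orbit.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  Let $n_k=2^kn_0$ with $n_0$ large, and let $H_k$ and $\delta_k$ be the
  parameters that correspond to $n=n_k$.  We start from the given $x_0$ and
  from $N_0=0$.

  Suppose that $x_k$ and $N_k$ are defined.  By Lemma~\ref{lem:link}(iv), join
  $A^{N_k}x_k$ in $O(n_k)$ steps to the first point of the pseudo-orbit given
  by Proposition~\ref{pro:finite} for $n=n_k$.  Let $N_{k+1}-N_k$ be the
  length of the combined $O(\delta_k)$-pseudo-orbit.  It lies between
  $2^{n_k}$ and $H_k$.  By Lemma~\ref{lem:shadow}, there is $a_k\in V$ with
  $|a_k|\ll\delta_k$ such that the orbit of $A^{N_k}x_k+a_k$ follows this
  pseudo-orbit within $O(\delta_kH_k^d)=O(H_k^{-2})$.  Put
  \begin{displaymath}
    x_{k+1}=x_k+A^{-N_k}a_k .
  \end{displaymath}

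  For $t\le N_k$ we have $|A^t(x_{k+1}-x_k)|\ll\delta_k$.  Hence $x_k$
  converges to some $x\in x_0+V$ with $|x-x_0|\ll\delta_0$.  For
  $N_k\le t<N_{k+1}$, the point $A^tx$ is within
  $O(H_k^{-2}+\delta_{k+1})$ of its target, and this is at most $1/H_k$.

  Let $N_k<N\le N_{k+1}$ with $k\ge1$.  Then $N\ge2^{n_{k-1}}$, so
  $n_k\ll\log N$.  Apply Proposition~\ref{pro:finite} to each stage, and count
  the joining points trivially.  We obtain
  \begin{displaymath}
    ND_N\bigl(((A^tx)_J)_{t\ge0}\bigr)
    \ll\sum_{j=0}^kn_j^{|J|+1}\ll(\log N)^{|J|+1}.\qedhere
  \end{displaymath}
\end{proof}

\end{document}
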